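\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sE{{\mathcal E}} \def\sG{{\mathcal G}} \def\sH{{\mathcal H}}
\def\sN{{\mathcal N}} \def\sR{{\mathcal R}} \def\sV{{\mathcal V}}
\def\P{{\mathbb P}} \def\R{{\mathbb R}} \def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{An instability theorem for H\"older estimates\\ and mean value inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The elliptic Harnack inequality is known to survive a bounded change of
conductances. We show that two of its classical consequences do not. There is a
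graph of bounded degree and regular volume growth on which harmonic functions
satisfy the scale-invariant H\"older estimate and the mean value inequality, and
on which an arbitrarily small change of conductances destroys both. We also prove
that the elliptic Harnack inequality is equivalent to the H\"older estimate
together with a doubling condition on capacities. Under that condition the
H\"older estimate is stable.

\vskip.2cm
\noindent\emph{Subject Classification: Primary 31C20; Secondary 35B65, 60J10}
\end{abstract}

\section{Introduction}\label{S:intro}

The theorem of De Giorgi \cite{DG} and Nash \cite{Nash} concerns weak solutions of
$$\operatorname{div}(a\nabla h)=0$$
in $\R^d$, where the matrix $a$ is measurable, bounded, and uniformly elliptic.
It asserts a H\"older estimate (HE): if $0\le h\le 1$ in the ball $B(x,r)$, then
$|h(x)-h(y)|\le c(|x-y|/r)^\theta$ there. De Giorgi's proof passes through a mean
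value inequality (MVI), which bounds a non-negative solution at the center of a
ball in terms of an average over the ball. Both estimates follow from Moser's
elliptic Harnack inequality (EHI) \cite{Moser}.

For the Laplacian all three estimates are elementary. The content of these
theorems is that the estimates persist when the Dirichlet form is replaced by a
comparable one. A property that persists in this way, whatever the state space
and the initial form, is called stable. Bass \cite{Bass} proved that the EHI is
stable under regularity assumptions on volumes and capacities. Barlow and Murugan
\cite{BM} removed those assumptions, and Barlow, Chen, and Murugan \cite{BCM}
treated more general state spaces. These results leave open whether the HE and the
MVI are themselves stable. We show here that neither one is.

The HE lies between a stable property and an unstable one. It is strictly weaker
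than the EHI, as follows from Barlow's coupling on the lamplighter group
\cite{Barlow}. It implies the Liouville property, which Lyons \cite{Lyons} showed
to be unstable; Benjamini \cite{Benjamini} gave an example with polynomial
growth. If volume regularity and a heat kernel upper bound are assumed, then the
HE implies the Harnack inequality and so inherits its stability; see \cite{BCF}
for the Gaussian case and \cite{GY} for the sub-Gaussian case. The MVI is a
standard hypothesis in the study of heat kernel upper bounds \cite{GT} and, in
its form for subharmonic functions, of harmonic functions of polynomial growth
\cite{Li}. As far as we know, the stability of the HE and of the MVI was
undecided, with or without volume doubling.

We work with weighted graphs. Our first theorem gives a graph of bounded degree,
with all balls of radius $r$ having about $r^4$ vertices, such that the HE and
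MVI hold for simple random walk. Both fail once the conductances of a certain set
of edges are multiplied by any constant other than $1$. Our second theorem
identifies what separates the HE from the EHI: the EHI holds precisely when the
HE holds and capacities are doubling. No assumption on volume growth or on the
heat kernel is needed. It follows that the HE is stable among graphs with
doubling capacities.

The second theorem comes from the idea of \cite{Bass}, which is to measure each ball by
its own capacity $C(x,r)$. The natural size of the Green function is then
$1/C(x,r)$. The natural time scale is $E(x,r)=V(x,r)/C(x,r)$, where $V$ is the
volume, and it may vary with $x$. Bass derives from the EHI a lower bound of
order $1/C(x,r)$ for the Green function of a ball. We show that the HE alone
gives this bound, and this leads to the second theorem.

For the first theorem we prescribe $E(x,r)$, letting it
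vary enormously between neighboring balls while $V(x,r)$ stays regular. This
forces the walk to move almost deterministically in one direction, which then
acts as a time variable. Harmonic functions nearly solve a discrete heat
equation, and we arrange that the graph distance is the parabolic distance. A
bounded change of conductances adds a drift to the heat equation, and under
parabolic scaling a drift dominates.

Several ingredients have a history. Using transience to turn a bounded change of
conductances into a bias goes back to \cite{Lyons}. Delmotte \cite{Delmotte}
joined graphs with different scaling laws to separate Harnack inequalities. Our
building blocks are scale-irregular versions, in the sense of \cite{BH}, of
graphs of Laakso type \cite{Laakso}. We were also guided by Chen and Safonov
\cite{CS}, who showed that H\"older estimates fail for $p\,u_t=(au_x)_x$ when $p$
and $a$ are merely bounded above and below.

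Section \ref{S:sor} contains the definitions and the theorems, and Section
\ref{S:prelim} some standard tools. The Green function bound is in Section
\ref{S:conseq}, and the example is built in Section \ref{S:graph}. Section
\ref{S:proofs} completes the proofs. Section \ref{S:further} gives two variants
of the example, one for the Liouville property and one for subharmonic functions.

\section{Statement of results}\label{S:sor}

The letters $c,c_1,c_2,\dots$ stand for positive constants, not necessarily the
same at each occurrence.

Let $\sG$ be an infinite, connected, locally finite graph with vertex set $\sV$
and graph distance $d$. It becomes a weighted graph once we choose conductances
$C_{xy}=C_{yx}$, positive when $x\sim y$ and zero otherwise. Put
$$\mu_x=\sum_y C_{xy},\qquad B(x,r)=\{y:d(x,y)\le r\},\qquad
V(x,r)=\sum_{y\in B(x,r)}\mu_y.$$
Two sets of conductances on $\sG$ are equivalent if their ratio is bounded above
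and below by positive constants. In the positive results we assume that for some
$p_0>0$,
\begin{equation}\label{p0}
C_{xy}\ge p_0\mu_x,\qquad x\sim y.
\end{equation}

Functions are defined on all of $\sV$. A function $h$ is harmonic in a set $D$ if
$\mu_xh(x)=\sum_yC_{xy}h(y)$ for $x\in D$. It is superharmonic if ``$\ge$'' holds
and subharmonic if ``$\le$'' holds. In the next three definitions the constants
may not depend on $x\in\sV$, $r\ge1$, or $h$.

The HE holds if there are $c_1,\theta>0$ such that for every $h:\sV\to[0,1]$ that
is harmonic in $B(x,r)$,
\begin{equation}\label{HE}
|h(x)-h(y)|\le c_1\Big(\frac{d(x,y)}{r}\Big)^\theta,\qquad y\in B(x,r).
\end{equation}
By truncation, \eqref{HE} then holds for every $h$ harmonic in $B(x,r)$, with the
right side multiplied by the oscillation of $h$ on $B(x,r+1)$.

The MVI holds if for every $h\ge0$ that is harmonic in $B(x,r)$,
\begin{equation}\label{MVI}
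h(x)\le\frac{c_1}{V(x,r)}\sum_{y\in B(x,r)}h(y)\mu_y.
\end{equation}

The EHI holds if $\max_{B(x,r)}h\le c_1\min_{B(x,r)}h$ for every $h\ge0$ that is
harmonic in $B(x,2r)$.

Given a set $\sR$ of edges and $a>0$, let $C^a$ denote the conductances that equal
$a$ on $\sR$ and $1$ on all other edges. Here is the instability theorem.

\begin{theorem}\label{T1}
There exist a graph $\sG$ of bounded degree and a set $\sR$ of its edges with the
following properties.

(a) $c_1r^4\le\#B(x,r)\le c_2r^4$ for all $x\in\sV$ and $r\ge1$.

(b) The HE and the MVI hold for $(\sG,C^1)$.

(c) For every positive $a\ne1$, the HE and the MVI both fail for $(\sG,C^a)$.
\end{theorem}

\begin{corollary}\label{C1}
For simple random walk on graphs of bounded degree satisfying (a), neither the HE
nor the MVI is invariant under rough isometries.
\end{corollary}

Let $\sE(f,f)=\frac12\sum_{x,y}[f(y)-f(x)]^2C_{xy}$. For finite sets $A\subset D$
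define
$$\capa_D(A)=\inf\{\sE(f,f): f=1\text{ on }A,\ f=0\text{ off }D\},$$
and let $C(x,r)=\capa_{B(x,2r)}(B(x,r))$. We say capacity doubling (CD) holds if
for each $K\ge2$ there is a constant $c_K$ such that
\begin{equation}\label{CD}
C(x,Kr)\le c_K\capa_{B(x,2Kr)}(B(x,r)),\qquad x\in\sV,\ r\ge1.
\end{equation}

\begin{theorem}\label{T2}
Suppose \eqref{p0} holds. Then the EHI holds if and only if the HE and CD both
hold.
\end{theorem}

\begin{theorem}\label{T3}
Suppose a weighted graph satisfies \eqref{p0}, CD, and the HE. Then the HE holds
for every equivalent set of conductances.
\end{theorem}

\begin{remark}
Suppose volume doubling holds, the lowest Dirichlet eigenvalue $\lambda(x,r)$ of
$B(x,r)$ is at least $c_1r^{-\beta}$, and $C(x,r)\le c_2V(x,r)r^{-\beta}$. These
are the bounds that accompany heat kernel upper estimates. They imply CD, because
the capacity on the right of \eqref{CD} is at least $\lambda(x,2Kr)V(x,r)$.
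\end{remark}

\section{Preliminaries}\label{S:prelim}

Let $\P^x$ be the law of the random walk with transition probabilities
$C_{xy}/\mu_x$ started at $x$. Write $T_A$ for the hitting time of $A$ and
$\tau_D$ for the exit time from $D$. For finite $D$, let $G_D(x,y)$ be
$\mu_y^{-1}$ times the expected number of visits to $y$ before $\tau_D$. We use
the following standard facts; see \cite[Chapter 2]{LP} for the background on
electrical networks. The kernel $G_D$ is symmetric and non-negative definite. The
function $G_D(\cdot,y)$ is superharmonic in $D$ and harmonic in $D-\{y\}$. Each
$A\subset D$ has a capacitary measure $e_A$ of total mass $\capa_D(A)$, carried
by the vertices of $A$ with a neighbor outside $A$, and
\begin{equation}\label{hit}
\sum_yG_D(x,y)e_A(y)=\P^x(T_A<\tau_D).
\end{equation}
If $\nu$ is a measure on $A$, then integrating \eqref{hit} against $\nu$ and using
the Cauchy--Schwarz inequality gives
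\begin{equation}\label{energy}
\nu(A)^2\le\capa_D(A)\sum_{x,y}G_D(x,y)\nu(x)\nu(y).
\end{equation}
We write $\nu(h)$ for $\sum_yh(y)\nu(y)$.

The first lemma is Moser's oscillation argument. For us it matters that the
measure $\nu$ can be chosen freely.

\begin{lemma}\label{L:crit}
Suppose there are $K\ge1$ and $\delta\in(0,1)$ with the following property. For
each $z\in\sV$ and $r\in\{1,4,4^2,\dots\}$ there is a probability measure $\nu$
on $B(z,Kr)$ such that
\begin{equation}\label{crit}
\min_{B(z,r)}h\ge\delta\,\nu(h)
\end{equation}
for every $h\ge0$ that is harmonic in $B(z,Kr)$. Then the HE holds.
\end{lemma}

\begin{proof}
After replacing $K$ by $4K$ we may allow all $r\ge1$. Let $h$ be harmonic in
$B(z,Kr)$, with minimum $m$ and maximum $M$ on $B(z,2Kr)$. Apply \eqref{crit} to
$(h-m)^+$ and $(M-h)^+$ and add. The result is
$\osc_{B(z,r)}h\le(1-\delta)(M-m)$, and iteration gives \eqref{HE}.
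\end{proof}

The next lemma uses a device of Krylov and Safonov \cite{KS}; see also
\cite{DiB}.

\begin{lemma}\label{L:point}
Suppose the HE holds and let $\gamma>0$. There exists $\eps\in(0,1/4]$ such that
if $h\ge0$ is harmonic in $B(x,r)$, then for some $z$ with $s=r-d(x,z)>0$,
$$h\ge\tfrac12(r/s)^\gamma h(x)\qquad\text{on }B(z,\eps s).$$
\end{lemma}

\begin{proof}
We may assume $h(x)>0$. Let $z$ maximize $(r-d(x,y))^\gamma h(y)$ over
$y\in B(x,r)$. Then $h(z)\ge(r/s)^\gamma h(x)$, and $h\le2^\gamma h(z)$ on
$B(z,s/2)$. If $s<4$, then $B(z,\eps s)=\{z\}$. If $s\ge4$, the HE in $B(z,s/4)$
gives $|h-h(z)|\le c_1(4\eps)^\theta2^\gamma h(z)$ on $B(z,\eps s)$. This is at
most $h(z)/2$ for small $\eps$.
\end{proof}

\begin{corollary}\label{C:mvi}
If $c_1r^4\le V(x,r)\le c_2r^4$ for all $x$ and $r\ge1$, then the HE implies the
MVI.
\end{corollary}

\begin{proof}
We use this only for graphs with bounded degree and conductances bounded above
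and below, and we assume that here. Then $V(z,\eps s)\ge cs^4$ for all $s>0$.
Take $\gamma=4$ in Lemma \ref{L:point} and sum $h\mu$ over
$B(z,\eps s)\subset B(x,r)$.
\end{proof}

\begin{lemma}\label{L:chain}
Suppose \eqref{p0} holds. Suppose also that $h(x)\le c_1h(y)$ whenever $r\ge1$,
$d(x,y)\le r$, and $h\ge0$ is harmonic in $B(x,Lr)$. If $h\ge0$ is harmonic at
every vertex within distance $s$ of a path of length at most $Ms$, then the
values of $h$ at the two ends of the path are comparable, with a constant
depending only on $c_1$, $L$, $M$, and $p_0$.
\end{lemma}

\begin{proof}
If $s\ge L$, apply the hypothesis along the path in steps of length at most
$\lfloor s/L\rfloor$. If $s<L$, the path has at most $ML$ edges, and
$h(y)\ge p_0h(x)$ across each of them.
\end{proof}

Finally, let $Z$ be the random walk on $\Z$ whose steps are uniform on
$\{-1,0,1\}$.

\begin{lemma}\label{L:lazy}
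There exist $c_1$ and an integer $L$ such that for all integers $s\ge1$,
$|x|,|y|\le s$, and $2s^2\le N\le4s^2$,
$$\P^x\big(Z_N=y,\ \max_{j\le N}|Z_j|\le Ls\big)\ge c_1/s.$$
\end{lemma}

\begin{proof}
Since $N\ge|x-y|$, the probability $\P^x(Z_N=y)$ is positive, and by the local
central limit theorem it is at least $2c_1/s$. By the reflection principle, the
paths that reach $\pm Ls$ contribute at most
$\P^x(Z_N=2Ls-y)+\P^x(Z_N=-2Ls-y)$. The local central limit theorem shows that
this is at most $c_1/s$ when $L$ and $s$ are both large. For the finitely many
remaining $s$ it is zero once $L$ is large.
\end{proof}

\section{Some consequences of the HE}\label{S:conseq}

The following is the analogue of \cite[Proposition 5.1]{Bass}, with the HE in
place of the EHI and with no regularity assumptions.

\begin{proposition}\label{P:green}
Suppose the HE holds. There exists $K\ge2$ such that if $z\in\sV$, $r\ge1$, and
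$D=B(z,2Kr)$, then
$$G_D(x,y)\ge\frac1{4C(z,Kr)},\qquad x,y\in B(z,r).$$
\end{proposition}

\begin{proof}
Let $U=B(z,Kr-1)$, and let $\omega_x$ be the law under $\P^x$ of the position at
time $\tau_U$. For any set $A$, the function $x\mapsto\omega_x(A)$ is harmonic in
$U$ and takes values in $[0,1]$. So for $x,y\in B(z,r)$ and $K$ large,
$$|\omega_x(A)-\omega_y(A)|\le2c_1(K-1)^{-\theta}\le\tfrac12.$$
Hence $\nu=\omega_x\wedge\omega_y$ has mass at least $\frac12$. It is carried by
$B(z,Kr)$. Since $G_D$ is superharmonic in $U$ in each variable,
$$G_D(x,y)\ge\sum_{v,w}G_D(v,w)\omega_x(v)\omega_y(w)
\ge\sum_{v,w}G_D(v,w)\nu(v)\nu(w).$$
Now use \eqref{energy} with $A=B(z,Kr)$.
\end{proof}

\begin{proposition}\label{P:spread}
Suppose \eqref{p0}, the HE, and CD hold, and let $K$ be as in Proposition
\ref{P:green}. There exist $\delta,\gamma>0$ such that if $0<s\le r$ and $h\ge0$
is harmonic in $B(z,4Kr)$, then
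$$\min_{B(z,r)}h\ge\delta(s/r)^\gamma\min_{B(z,s)}h.$$
\end{proposition}

\begin{proof}
It suffices to find $\delta\in(0,1)$ such that
\begin{equation}\label{double}
\min_{B(z,2t)}h\ge\delta\min_{B(z,t)}h,\qquad0<t\le r,
\end{equation}
for we can then iterate and take $\gamma=\log_2(1/\delta)$. For $t<\frac12$ the
two balls coincide, and for $\frac12\le t<1$ we use \eqref{p0}. For $t\ge1$ let
$A=B(z,t)$ and $D=B(z,4Kt)$. If $x\in B(z,2t)$, then by \eqref{hit}, Proposition
\ref{P:green}, and \eqref{CD},
$$\P^x(T_A<\tau_D)\ge\frac{\capa_D(A)}{4C(z,2Kt)}\ge\frac1{4c_{2K}}.$$
Optional stopping gives \eqref{double}.
\end{proof}

\section{A graph with prescribed capacities}\label{S:graph}

In this section every edge has conductance $1$. We first build graphs whose
effective conductance can be varied while their length and volume stay fixed.

Let $\Gamma_4$ be a path $a_0,\dots,a_4$ with $252$ pendant edges at $a_2$. Let
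$\Gamma_3$ be the same path, with one new vertex joined to $a_1$ and $a_3$ and
with $250$ pendant edges at $a_2$. Each has $256$ edges. To substitute one of them
for an edge means to delete the edge and identify its endpoints with $a_0$ and
$a_4$. Substituting $\Gamma_p$ for every edge of a graph preserves the degrees of
the old vertices, multiplies the distances between them by $4$, and multiplies
the effective resistances between them by $p$.

For $0\le j\le m$, the \emph{wire} $W(m,j)$ is obtained from a single edge by $j$
rounds of substitution of $\Gamma_3$, followed by $m-j$ rounds with $\Gamma_4$.
We call $m$ its \emph{level} and the two original vertices its \emph{ends}. Its
conductance, meaning the effective conductance between its ends, is
\begin{equation}\label{cond}
4^{-m}(4/3)^j.
\end{equation}
For $0\le k\le m$, a \emph{$k$-cell} is the subgraph that grows from one of the
edges present after $m-k$ rounds; it is itself a copy of a wire of level $k$.
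Wires will be attached to each other only at their ends. A vertex $w$ is a
\emph{$k$-node} if every edge at $w$ lies in a $k$-cell that has $w$ as an end.

\begin{lemma}\label{L:cell}
(a) A $k$-cell has $256^k$ edges and meets the rest of the graph only at its ends.
The ends have degree one in the cell and are at distance $4^k$ in it. Every vertex
of the cell is at distance less than $4^k$ from an end.

(b) In a wire of level at least $k$, the paths of length at most $4^k$ from a
given vertex meet at most $c_1$ $k$-cells in all.

(c) If $u$ is superharmonic at the vertices of a cell other than its ends $w,w'$,
then for $y$ in the cell, $u(y)\ge p\,u(w)+(1-p)u(w')$, where
$p=\P^y(T_w<T_{w'})$.

(d) Let $w$ be a $k$-node, and let the $k$-cells at $w$ have conductances
$\kappa_j$ and other ends $w_j$. If $u$ is superharmonic in $B(w,3\cdot4^k)$, then
$$u(w)\ge\sum_j\kappa_ju(w_j)\Big/\sum_j\kappa_j.$$
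If moreover $u\ge0$ and $w$ is not an end of a wire, then $u(w)\ge u(w_j)/254$
for each $j$.
\end{lemma}

\begin{proof}
Every vertex of $\Gamma_p$ is within distance $3$ of $\{a_0,a_4\}$, and
$3(1+4+\dots+4^{k-1})<4^k$. The rest of (a) is immediate. A path of length at most
$4^k$ crosses at most one $k$-cell from end to end, and degrees are at most $254$;
this gives (b). Part (c) is optional stopping. For (d), replace $u$ inside each
cell at $w$ by the harmonic function with the same values at the ends. By (c) the
new function is still superharmonic at $w$, and the current from $w$ into the
$j$th cell is $\kappa_j(u(w)-u(w_j))$. The last assertion holds because the
$k$-cells of one wire have equal conductances.
\end{proof}

We now define the graph $\sG$ of Theorem \ref{T1}. For $i\ge1$ put $n=4^i$ and
$$S_i=\{0,1,\dots,n^2\}\times(\Z/n\Z),\qquad o_i=(n^2,0).$$
We regard the $S_i$ as disjoint and let $S$ be their union. Give $S_i$ the metric
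$$\rho((t,x),(t',x'))=|t-t'|^{1/2}+|x-x'|,$$
where $|x-x'|$ is the distance on the cycle. Its diameter is $3n/2$. Let
$\sN_0=S_i$, and for $1\le l<i$ let
$$\sN_l=\{(t,x)\in S_i:\ t>0,\ t\equiv0\bmod16^l,\ x\equiv4^{l-1}\bmod4^l\}.$$
The sets $\sN_l$ with $l\ge1$ are disjoint and do not contain $o_i$. Choose
integers $q_i$ and $m_i$, with $m_0=0$, such that
$$\Lambda=(4/3)^{q_i}\ge n^4,\qquad m_i\ge q_i(n^2+1),\qquad m_i\ge m_{i-1}+i.$$
The dependence of $n$, $\Lambda$, and $\sN_l$ on $i$ is suppressed. The graph
$\sG$ consists of the following wires.
\begin{enumerate}
\item \emph{Forward wires.} For $t<n^2$ and $\sigma\in\{-1,0,1\}$, join $(t,x)$ to
$(t+1,x+\sigma)$ by $W(m_i,q_i(t+1))$.
\item \emph{Top wires.} Join $(n^2,x)$ to $(n^2,x+1)$ by $W(m_i,q_i(n^2+1))$.
\item \emph{Handles.} For $1\le l<i$, join $(t,x)$ to $(t+16^l,x)$ by $W(m_i+l,0)$
whenever both points are in $\sN_l$.
\item \emph{Links.} For $i\ge2$, join $o_{i-1}$ to $o_i$ by $W(m_i,0)$.
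\end{enumerate}
All degrees are at most $254$, and every wire with an end in $S_i$ has level at
least $m_i$. Let $\sR$ be the set of edges of the forward wires with $\sigma=1$.

Let $\sG_i$ be the union of the wires with both ends in $S_i$. Let $\sH_i$ be the
union of $\sG_1,\dots,\sG_{i-1}$ and the links from $o_1$ to $o_i$, with
$\sH_1=\{o_1\}$. The set $\sH_i$ is finite and meets the rest of $\sG$ only at
$o_i$.

The handles are there to make the graph distance parabolic.

\begin{lemma}\label{L:metric}
For $v,v'\in S_i$,
$$\tfrac12\,4^{m_i}\rho(v,v')\le d(v,v')\le c_14^{m_i}\rho(v,v').$$
\end{lemma}

\begin{proof}
Measure lengths in units of $4^{m_i}$. A geodesic from $v$ to $v'$ stays in
$\sG_i$, which it could leave and reenter only through $o_i$. It crosses a
succession of wires, and the length of each is at least half the $\rho$-distance
between its ends. This gives the lower bound.

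Two forward wires suffice to go from $(t,x)$ to $(t,x+1)$. Suppose $w\in\sN_l$,
$w'$ lies in $\sN_l$ or $\sN_{l+1}$, and $\rho(w,w')\le10\cdot4^l$. From $w$ we
reach the $t$-coordinate of $w'$ along at most $100$ handles of length $4^l$, or
forward wires with $\sigma=0$ if $l=0$. We then adjust the $x$-coordinate. The
total length is at most $120\cdot4^l$.

For each $l<i$ choose $v_l\in\sN_l$ with $\rho(v,v_l)\le2\cdot4^l$ and $v_0=v$,
and choose $v'_l$ likewise. If $v\ne v'$, there is $l<i$ with
$4^l\le\rho(v,v')\le6\cdot4^l$. Apply the preceding paragraph to consecutive
terms of $v_0,\dots,v_l,v'_l,\dots,v'_0$ and sum.
\end{proof}

There are at most $c(n/4^l)^3$ wires of level $m_i+l$ in $\sG_i$. Together with
Lemma \ref{L:metric} and $m_i\ge m_{i-1}+i$, this gives
\begin{equation}\label{sizes}
\begin{aligned}
\operatorname{diam}\sG_i&\le c\,4^{m_i+i},&\qquad\#\sG_i&\le c\,256^{m_i+i},\\
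\operatorname{diam}\sH_i&\le c\,4^{m_i},&\#\sH_i&\le c\,256^{m_i}.
\end{aligned}
\end{equation}

\begin{lemma}\label{L:vol}
For all $z\in\sV$ and $r\ge1$ we have $c_1r^4\le\#B(z,r)\le c_2r^4$.
\end{lemma}

\begin{proof}
We may take $r=4^k$. Let $B=B(z,r)$. By Lemma \ref{L:cell}(a),(b), $B$ contains at
most $c\,256^{m\wedge k}$ vertices of any wire of level $m$. If $B$ contains at
most one point of $S$, it meets a bounded number of wires, and the upper bound
follows.

Otherwise let $i$ be the largest index with $B\cap S_i\ne\emptyset$. Then
$4^{m_i}\le2r$, and every wire that meets $B$ has an end in $B$. By \eqref{sizes},
$\sH_i$ and the link from $o_i$ to $o_{i+1}$ contribute at most $cr^4$. The set
$B\cap S_i$ has $\rho$-diameter at most $s=4r\,4^{-m_i}$. If $4^l\le4s$, it
contains at most $c(s/4^l)^3$ points of $\sN_l$. The wires of $\sG_i$ of these
levels $m_i+l$ therefore contribute at most
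$$c\sum_{4^l\le4s}(s/4^l)^3\,256^{m_i+l}\le cs^4\,256^{m_i}\le cr^4.$$
Distinct points in the union of the $\sN_l$ with $4^l>4s$ are at $\rho$-distance
greater than $s$. So at most two longer handles meet $B$, and the upper bound is
proved.

For the lower bound it suffices to find a $k$-cell within distance $cr$ of $z$.
This is clear if $z$ lies in a wire of level at least $k$. Otherwise $z$ is within
distance $r$ of some $v\in S_i$ with $m_i<k$. Let $j\ge i$ be the least index with
$k<m_j+j$. If $j=i$, then by Lemma \ref{L:metric} there is a point of
$\sN_{k-m_i}$ within distance $cr$ of $v$, and it is an end of a handle of level
$k$. If $j>i$, then $d(v,o_{j-1})\le cr$ by \eqref{sizes}. When $k\le m_j$, the
link to $o_j$ has a $k$-cell at $o_{j-1}$. When $k>m_j$, we have
$d(o_{j-1},o_j)\le r$, and the first case applies to $o_j$.
\end{proof}

The next proposition says that on $S_i$ a harmonic function behaves like a
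solution of the heat equation.

\begin{proposition}\label{P:heat}
Let $v_0\in S_i$ and let $s$ be an integer with $1\le s\le2n$. There is a
probability measure $\nu$ on $B=B(v_0,c_1s4^{m_i})$ such that if $h\ge0$ is
harmonic in $B$, then
$$h(v)\ge c_2\nu(h)\qquad\text{for all }v\in S_i\text{ with }\rho(v,v_0)\le s.$$
\end{proposition}

\begin{proof}
Each $(t,x)\in S_i$ is an $m_i$-node. Measure conductances in units of $4^{-m_i}$.
By \eqref{cond}, the three forward wires that lead from $(t,x)$ to time $t+1$, or
the two top wires if $t=n^2$, have conductance $\Lambda^{t+1}$. There are at most
five other $m_i$-cells at $(t,x)$, each of conductance at most $\Lambda^t$. Their
share of the total is at most $5/(2\Lambda)\le n^{-3}$. If $h\ge0$ is harmonic
within distance $3\cdot4^{m_i}$ of $(t,x)$, Lemma \ref{L:cell}(d) therefore gives
\begin{equation}\label{step}
h(t,x)\ge(1-n^{-3})\,\frac13\sum_{\sigma=-1}^1h\big((t+1)\wedge n^2,x+\sigma\big).
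\end{equation}
When $t=n^2$, we obtain this by writing $h(t,x)=\frac13h(t,x)+\frac23h(t,x)$ and
applying the lemma to the second term.

Write $v_0=(t_0,x_0)$ and $v=(t,x_0+x)$ with $|x|\le s$. Let
$t_1=(t_0+3s^2)\wedge n^2$ and $N=t_0+3s^2-t$, so that $2s^2\le N\le4s^2$. Iterate
\eqref{step} $N$ times, discarding the paths on which $|Z_j|$ exceeds $Ls$. The
remaining paths stay within $\rho$-distance $(L+2)s$ of $v_0$, so by Lemma
\ref{L:metric} the iteration is valid if $c_1$ is large. Lemma \ref{L:lazy} yields
$$h(v)\ge(1-n^{-3})^{16n^2}\,\frac cs\sum_{|y|\le s}h(t_1,x_0+y).$$
The first factor is bounded below. Take $\nu$ to be the law of $(t_1,x_0+y)$ with
$y$ uniform on $\{-s,\dots,s\}$.
\end{proof}

\begin{proposition}\label{P:HE}
The HE holds for $(\sG,C^1)$.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma \ref{L:crit}. Let $r=4^k$, and let $h\ge0$ be
harmonic in $B(z,Kr)$, where $K$ is a large constant.

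Suppose first that $d(z,S)>4r$. Then $B(z,r)$ lies in a single wire, of level
greater than $k$. The $k$-cells that meet $B(z,r)$ are bounded in number, have
connected union, and lie in $B(z,4r)$. In particular none of their ends is in $S$.
By Lemma \ref{L:cell}(d) the values of $h$ at these ends are comparable. By the
maximum principle, so are all values of $h$ on $B(z,r)$. Thus \eqref{crit} holds
with $\nu$ the point mass at $z$.

Now suppose $d(z,S)\le4r$, and let $Y=S\cap B(z,50r)$. We claim that
\begin{equation}\label{toS}
\min_{B(z,r)}h\ge\tfrac1{254}\min_Yh.
\end{equation}
Let $y\in B(z,r)-S$. If the wire containing $y$ has level at most $k+2$, both its
ends are in $Y$, and we use Lemma \ref{L:cell}(c). Otherwise, since
$d(y,S)\le5r<4^{k+2}$, the vertex $y$ lies in a $(k+2)$-cell with one end $v\in Y$
and the other end $w\notin S$. Lemma \ref{L:cell}(d) gives $h(w)\ge h(v)/254$, and
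then (c) gives $h(y)\ge h(v)/254$. This proves \eqref{toS}.

If $Y$ is a single point, take $\nu$ to be the point mass there. Otherwise let $i$
be the largest index with $Y\cap S_i\ne\emptyset$, so that $4^{m_i}\le100r$. If
$Y$ meets some $S_j$ with $j<i$, then $\sH_i\subset B(z,cr)$ by \eqref{sizes}, and
$h=h(o_i)$ on $\sH_i$ by the maximum principle. Whether or not this happens,
$$\min_Yh\ge\min_{Y'}h,\qquad Y'=S_i\cap B(z,c_3r),$$
for a suitable $c_3\ge50$. By Lemma \ref{L:metric} the $\rho$-diameter of $Y'$ is
at most $s=(2n)\wedge\lceil4c_3r\,4^{-m_i}\rceil$, and $s4^{m_i}\le cr$.
Proposition \ref{P:heat}, applied at any $v_0\in Y'$, supplies the measure $\nu$.
\end{proof}

\section{Proofs of main theorems}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (a) is Lemma \ref{L:vol}. Part (b) follows from Proposition \ref{P:HE} and
Corollary \ref{C:mvi}. By the same corollary, for (c) we need only disprove the
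MVI.

Fix $a\ne1$ and use the conductances $C^a$; constants may now depend on $a$. Let
$b=|a-1|/(a+2)$ and $N=\lceil2n/b\rceil$, with $i$ so large that $N<n^2$. In $S_i$
set
$$z=(0,0),\qquad A=\{(t,n/2):t\le N\},\qquad A'=\{n^2\}\times(\Z/n\Z),$$
and define $h(y)=\P^y(T_A<T_{A'})$. This function vanishes outside $\sG_i$. By
Lemma \ref{L:metric} it is harmonic in $B(z,R)$, where $R=n4^{m_i}/8$.

Observe the walk each time it reaches a point of $S$ different from the last one
visited. This gives a Markov chain that crosses each wire with probability
proportional to its conductance. At $(t,x)$ with $t<n^2$, the wires leading to
time $t+1$ have total conductance $(a+2)\Lambda^{t+1}$ in units of $4^{-m_i}$.
The others have total conductance at most $(a+2)\Lambda^t+2$. So the chain moves
to some $(t+1,x+\sigma)$ with probability at least $1-2/\Lambda\ge1-n^{-3}$. Given
that it does, $\sigma$ takes the values $-1,0,1$ with probabilities proportional
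to $1,1,a$. Outside an event of probability at most $1/n$, the chain can thus be
coupled until time $T_{A'}$ with a chain that makes only such steps.

The latter chain cannot reach $A$ from a point with $t>N$, so
\begin{equation}\label{small}
h(t,x)\le1/n,\qquad t>N.
\end{equation}
The sum of $N$ independent copies of $\sigma$ has mean at least $2n$ in absolute
value and variance at most $N$. By Chebyshev's inequality its absolute value is at
least $n$ with probability at least $1-N/n^2$. On that event the chain started at
$z$ passes through $A$. Hence $h(z)\ge1-c/n$.

By \eqref{small} and the maximum principle, $h\le1/n$ except on the wires of
$\sG_i$ that have an end with $t\le N$. Such a wire has level $m_i+l$ with
$16^l\le N$, and there are at most $c(n/4^l)(N/16^l)$ of them for each $l$. The
number of vertices in these wires is at most
$$c\,nN\,256^{m_i}\sum_{16^l\le N}4^l\le c\,n^{5/2}\,256^{m_i}.$$
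Since $V(z,R)\ge cn^4\,256^{m_i}$ and $h\le1$, the average of $h$ over $B(z,R)$ is
at most $c/n$. Letting $i\to\infty$ contradicts \eqref{MVI}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Insert a midpoint in each edge of $\sR$. The new graph is roughly isometric to
$\sG$, has bounded degree, and satisfies (a). Take the functions $h$ of the last
proof with $a=1/2$, and extend them to the midpoints by averaging. They are
harmonic for simple random walk in the ball of radius $R$ about $z$ in the new
graph, and their averages over this ball are still at most $c/n$. So the MVI
fails, and by Corollary \ref{C:mvi} so does the HE.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose the HE and CD hold, and take $K,\delta,\gamma$ from Proposition
\ref{P:spread}. Let $h\ge0$ be harmonic in $B(x,(8K+1)r)$, and take $z$ and $s$
from Lemma \ref{L:point} for the ball $B(x,r)$. Then
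$$\min_{B(x,r)}h\ge\min_{B(z,2r)}h
\ge\delta\Big(\frac{\eps s}{2r}\Big)^\gamma\cdot\frac12\Big(\frac rs\Big)^\gamma h(x)
=c\,h(x).$$
Two points of a ball of radius $r$ are joined inside it by a path of length at
most $2r$, so Lemma \ref{L:chain} gives the EHI.

Conversely, suppose the EHI holds. The HE follows from Lemma \ref{L:crit} with
$\nu$ the point mass at $z$. Capacity estimates such as CD are known consequences
of the EHI \cite{BM}; we include a proof, which uses the symmetry argument of
\cite{Barlow}. Let $D=B(x,2Kr)$ and $s=\lfloor r\rfloor$. Applying \eqref{hit} at
$x$ to the sets $B(x,r)$ and $B(x,Kr)$, we find $z$ and $w$ with $d(x,z)=s$,
$d(x,w)=\lfloor Kr\rfloor$, and
$$G_D(x,z)\ge\frac1{\capa_D(B(x,r))},\qquad G_D(x,w)\le\frac1{C(x,Kr)}.$$
It remains to show $G_D(x,z)\le c_KG_D(x,w)$. We apply Lemma \ref{L:chain} to the
$s/4$-neighborhoods of several geodesics, all contained in $D$.

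Let $y$ be the point at distance $s$ from $x$ on a geodesic from $x$ to $w$.
Following that geodesic gives $G_D(x,y)\le c_KG_D(x,w)$. If $d(y,z)\le s$, a
geodesic from $z$ to $y$ stays at distance at least $s/2$ from $x$, so
$G_D(x,z)\le cG_D(x,y)$. Suppose $d(y,z)>s$. A point $v$ on a geodesic from $x$ to
$y$ satisfies $d(v,z)\ge s-d(x,v)=d(v,y)$, and hence $d(v,z)\ge d(y,z)/2>s/2$. The
same holds with $y$ and $z$ interchanged. Therefore
$G_D(x,z)\le cG_D(y,z)\le c^2G_D(y,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We use the theorem of Barlow and Murugan: if a weighted graph satisfies \eqref{p0}
and the EHI, then the EHI holds for every equivalent set of conductances. This is
\cite[Theorem 1.3]{BM} applied to the cable system; the passage between the graph
and its cable system is \cite[Corollary 2.5]{BB}. By Theorem \ref{T2} the given
graph satisfies the EHI. So does every equivalent one, and the EHI implies the HE.
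\end{proof}

\section{Further results}\label{S:further}

\subsection{The Liouville property}

If we allow unbounded conductances and drop \eqref{p0}, then not even the
Liouville property need survive a perturbation of a graph satisfying the HE.

\begin{theorem}\label{T4}
There is a weighted graph of bounded degree, with $\#B(x,r)$ comparable to $r^4$,
that satisfies the HE and has the following property. For every $\eps\in(0,1)$,
its conductances can be multiplied by factors in $[1,1+\eps]$ so that the space of
bounded harmonic functions becomes infinite dimensional.
\end{theorem}

\begin{proof}
Let $S=\{0,1,\dots\}\times\Z$, $\lambda_{-1}=1$, and
$\lambda_t=2^{t+3}\lambda_{t-1}$. Join $(t,x)$ to $(t+1,x+\sigma)$ by a single edge
of conductance $\lambda_t$. For every $l\ge1$ attach handles $W(l,0)$, with unit
conductances, at the points of $\sN_l$ as before.

Lemmas \ref{L:metric} and \ref{L:vol} and Propositions \ref{P:heat} and \ref{P:HE}
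apply with $m_i=0$ and $n=\infty$. The cases involving top wires, links, or
$\sH_i$ do not arise. The only other change is that the factor $1-n^{-3}$ in
\eqref{step} becomes $1-2\lambda_{t-1}/\lambda_t=1-2^{-t-2}$, and the product of
these factors over all $t$ is at least $\frac12$. So the HE holds.

Choose $1+\eps>a_1>a_2>\dots>1$, put $b_j=(a_j-1)/(a_j+2)$, and take disjoint open
intervals $I_j\ni b_j$. Multiply the conductance of the edge from $(t,x)$ to
$(t+1,x+1)$ by $a_j$ when $t\ge1$ and $x/t\in I_j$. At time $t$ the chain induced
on $S$ still moves to time $t+1$ with probability at least $1-2^{-t-2}$. While
$x/t\in I_j$, these steps have mean $b_j$ in the $x$-direction.

Let $h_j(y)$ be the $\P^y$-probability that $t\to\infty$ and $x/t\to b_j$ along the
induced chain. The $h_j$ are non-negative and harmonic, and $\sum_jh_j\le1$. By the
strong law of large numbers, $h_j(t,\lfloor b_jt\rfloor)\to1$ as $t\to\infty$.
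Hence the $h_j$ are linearly independent.
\end{proof}

\subsection{Subharmonic functions}

The mean value inequality is often required for all non-negative subharmonic
functions. That version is unstable as well.

\begin{theorem}\label{T5}
There are a graph of bounded degree, with $\#B(x,r)$ comparable to $r^3$, and a set
$\sR$ of its edges with the following properties. For $C^1$, inequality
\eqref{MVI} holds for every $h\ge0$ that is subharmonic in $B(x,r)$. For $C^a$
with $a\ne1$, the MVI fails.
\end{theorem}

\begin{proof}
Remove $192$ pendant edges from each of $\Gamma_3$ and $\Gamma_4$, so that a
$k$-cell has $64^k$ edges. Keep $n,q_i,\Lambda,m_i$, and put $t_*=n^2-1$. Let
$\xi_0,\dots,\xi_{t_*}$ be the Hilbert path in $\{1,\dots,n\}^2$. It visits each
point once by nearest neighbor steps, begins and ends at different corners, and
satisfies $|\xi_t-\xi_{t'}|\le c|t-t'|^{1/2}$.

Take two copies $Q^-,Q^+$ of $\{1,\dots,n\}^2\times(\Z/n\Z)$, in which points at
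$\ell^\infty$-distance $1$ are adjacent. Write $(t,x)$ for the point $(\xi_t,x)$ of
$Q^-$. Form $S_i$ by identifying $(t_*,x)$ with the corresponding point of $Q^+$
for each $x$. Replace the edge from $(t,x)$ to $(t+1,x+\sigma)$ by
$W(m_i,q_i(t+1))$, every other edge of $Q^-$ by $W(m_i,0)$, and every edge of $Q^+$
by $W(m_i,q_in^2)$. Put $o_i=(t_*,0)$, and define the links, $\sG_i$, $\sH_i$, and
$\sR$ as before. There are no handles.

Now \eqref{sizes} holds with $64$ in place of $256$. A ball of radius
$r\ge4^{m_i}/2$ contains at most $c(r4^{-m_i})^3$ points of $S_i$, and all wires of
$\sG_i$ have level $m_i$. So the proof of Lemma \ref{L:vol} gives
$\#B(z,r)\le cr^3$. The lower bound is contained in the following claim about
$C^1$.

\smallskip\noindent
\emph{Claim.} For each $z$ and $r=4^k$ there is a measure $\nu$ on $B(z,Kr)$, of
total mass at least $\delta$ and with $\nu(y)\le cr^{-3}$ for all $y$, such that
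$u(z)\ge\nu(u)$ for every $u\ge0$ that is superharmonic in $B(z,Kr)$.
\smallskip

First let $z$ be a $k$-node. Consider the network formed by the $k$-cells at $z$,
and let $J$ be the set of their other ends. Let $F$ be one of these cells with the
least resistance, say $R_F$. The effective resistance $R(z,J)$ is at least $cR_F$.
Resistances of cells drop by a factor of at least $3$ with each level, and any
vertex of a cell is joined to an end through at most three cells of each lower
level. So $R(z,y)\le c3^{-j}R_F$ for $y$ in the $(k-j)$-cell $F'\subset F$ at $z$.
Comparing the probabilities that an excursion from $z$ reaches $J$ and $y$, we get
$$\P^z(T_J<T_y)\le R(z,y)/R(z,J)\le\tfrac12$$
for a fixed large $j$. Hence $u(z)\ge u(y)/2$ on $F'$, and we take $\nu$ to be half
the uniform distribution on $F'$. If $k<j$, the point mass at $z$ will do.

By Lemma \ref{L:cell}(c), applied to a $k$-cell or a shorter wire containing $z$,
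it remains to treat $z\in S_i$ with $k>m_i$. Suppose $k\le m_i+i$, and let
$s=4^{k-m_i}\le n$. Let $P$ be the kernel on $S_i$ that is simple random walk on
$Q^+$ and that moves from $(t,x)$ to $(t+1,x+\sigma)$, with $\sigma$ uniform, when
$t<t_*$. At each point of $S_i$, the $m_i$-cells not used by $P$ carry a share at
most $10/\Lambda\le n^{-2}$ of the conductance. So $u\ge(1-n^{-2})Pu$ by Lemma
\ref{L:cell}(d). Run the $P$-chain from $z$ as follows.
\begin{itemize}
\item If $z\in Q^+$, run it for $s^2$ steps.
\item If $z=(t,x)$ with $t+2s^2\le t_*$, run it for a number of steps chosen
uniformly from $\{s^2,\dots,2s^2\}$.
\item Otherwise run it until it enters $Q^+$, and then for $s^2$ more steps.
\end{itemize}
At most $3n^2$ steps are taken. By the usual estimates for random walk in one and
three dimensions and the bound on $\xi$, the final position takes each value with
probability at most $cs^{-3}$, and with probability at least $\frac12$ the chain
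stays in $B(z,cr)$. Discard the other paths. The final position is an $m_i$-node,
and we apply the first case to it with $m_i$ in place of $k$. This gives a measure
whose mass is bounded below and whose weights are at most
$cs^{-3}64^{-m_i}=cr^{-3}$.

If $k>m_i+i$, let $j>i$ be the least index with $k\le m_j+j$. When $k>m_j$, we have
$\sH_j\subset B(z,cr)$, so $u(z)\ge u(o_j)$ by the minimum principle, and the
previous case applies to $o_j$. When $k\le m_j$, we have in the same way
$u\ge u(o_{j-1})$ on $\sH_{j-1}\cup\sG_{j-1}$. Thus $u$ remains superharmonic at
$o_{j-1}$ after the edges of this subgraph are deleted. In the remaining graph
$o_{j-1}$ is a $k$-node. This proves the Claim.

Let $h\ge0$ be subharmonic in $B(z,s)$, with maximum $M$ there. Applying the Claim
to $(M-h)^+$, with $r$ a small multiple of $s$, gives
\begin{equation}\label{growth}
h(z)\le(1-\delta)M+cs^{-3}\sum_{y\in B(z,s)}h(y).
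\end{equation}
For bounded $s>0$ this is trivial. Using \eqref{growth} $j$ times with radius
$s/j$, for a fixed large $j$, we may replace $1-\delta$ by $\frac1{16}$.

Now let $h\ge0$ be subharmonic in $B(x,r)$ with $h(x)>0$. Let $z$ maximize
$(r-d(x,y))^3h(y)$ over $B(x,r)$, and put $s=r-d(x,z)$. Then $h\le8h(z)$ on
$B(z,s/2)$, and the improved form of \eqref{growth} in that ball yields
$$r^3h(x)\le s^3h(z)\le c\sum_{y\in B(x,r)}h(y).$$
This is \eqref{MVI}.

Finally let $a\ne1$. Define $z$, $N$, $A$, $R$, and $h$ as in the proof of Theorem
\ref{T1}, with $A'=Q^+$. Since $\xi_0$ and $\xi_{t_*}$ are different corners, $h$
is harmonic in $B(z,R)$. The induced chain fails to advance in $t$ with probability
at most $cn^{-4}$ at each step. So again $h(z)\ge1-c/n$, and $h(t,x)\le c/n$ for
$t>N$. At most $cn^2$ wires have an end $(t,x)$ with $t\le N$, while
$V(z,R)\ge cn^3\,64^{m_i}$. The average of $h$ over $B(z,R)$ is therefore at most
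$c/n$, and the MVI fails.
\end{proof}

\begin{remark}
Our examples are graphs, and we have not constructed Riemannian manifolds with the
same properties. We also do not know whether the MVI is stable under CD.
\end{remark}

\end{document}
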